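\documentclass{amsart}
\usepackage{geometry,amssymb,times}

\def\A{\mathbf{A}}
\def\F{\mathbf{F}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cV{\mathsf{T}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Toroidal automorphic forms]{Toroidal automorphic forms without spectral decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Zagier's toroidal automorphic forms are those whose periods along all non-split tori of $\GL_2$ vanish. Cornelissen and Lorscheid determined the unramified ones over the function fields of class number one and genus at most one that have a rational place. In genus zero they all vanish, and in genus one they are the multiples of the Eisenstein series at a zero of the zeta function. We give a short proof, based on the injectivity of one Hecke operator. It uses no spectral decomposition, no theory of cusp forms, no multiplicity one theorem and no equations for the curves. The automorphic proof of the Riemann hypothesis for these curves comes out along the way.
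\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the function field of a smooth projective geometrically connected curve $X$ over $\F_q$, with adeles $\A$ and integral adeles $\cO_\A$. Put $G=\GL_2$ and $K=G(\cO_\A)$, and write $Z$ for the centre of $G$. Let $\cA$ be the space of all complex functions on $G_F\backslash G_\A/KZ_\A$; no growth or finiteness condition will be needed. For a separable quadratic field extension $E/F$, an identification of $E$ with the space $F^2$ of row vectors gives a torus $T\subset G$ with $T_\A=\A_E^\times$. The spaces of \emph{$E$-toroidal} and of \emph{toroidal} forms are
$$\cV_F(E)=\Big\{f\in\cA \ \Big|\ \int_{T_FZ_\A\backslash T_\A} f(tg)\,dt=0 \text{ for all } g\in G_\A\Big\},\qquad \cV_F=\bigcap_E\cV_F(E).$$

For $g\in G_\A$, let $V_g$ be the rank two bundle on $X$ whose stalk at a place $P$ consists of the $v\in F^2$ with $vg_P$ integral. By Weil's dictionary (see \cite[\S5]{LorG}), this identifies $\cA$ with the functions on \emph{classes} of rank two bundles, that is, bundles up to isomorphism and twist by line bundles. We have $|\det g|=q^{-\deg V_g}$.

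Let $\varphi$ be the characteristic function of $\cO_\A^2$, and put $u=q^{-s}$. With a suitable Haar measure, the Eisenstein series of weight $s$ is given for $\mathrm{Re}(s)>1$ by
\begin{equation}\label{eis}
\cE(s)(g)=\int\limits_{F^\times\backslash\A^\times}\sum_{0\neq v\in F^2}\varphi(vag)\,|\det ag|^s\,d^\times a
=\sum_{M\in\Pic X}\big(\#H^0(V_g\otimes M)-1\big)\,u^{\deg (V_g\otimes M)}.
\end{equation}
By Riemann--Roch, the tail of the last sum is a combination of geometric series with ratios $u^2$ and $q^2u^2$. So $\cE(s)$ continues to all $s$ with $u^2\neq 1,q^{-2}$.

We use the following standard facts about zeta functions \cite{Rosen}. If $X$ has genus $\gamma$, then
$$\zeta_F(s)=\frac{L_F(u)}{(1-u)(1-qu)},\qquad L_F(u)=1+\big(\#X(\F_q)-q-1\big)u+\dots+q^\gamma u^{2\gamma}.$$
The constant extension $F'=\F_{q^2}F$ has $\zeta_{F'}(s)=\zeta_F(s)\,\zeta_F(s+\pi i/\log q)$, with poles exactly where $u^2\in\{1,q^{-2}\}$. For every other $E$, the polynomial $L_F$ divides $L_E$. Consequently, a zero of $\zeta_F$ satisfies $u^2\ne1,q^{-2}$ and is a zero of every $\zeta_E$. The link with toroidal forms is Hecke's formula, which we recall with Zagier's proof \cite[pp.\ 298--299]{Zagier}.

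\begin{proposition}\label{hecke}
If $u^2\neq1,q^{-2}$, then $\cE(s)\in\cV_F(E)$ if and only if $\zeta_E(s)=0$. Hence $\cE(s)\in\cV_F$ for every zero $s$ of $\zeta_F$.
\end{proposition}

\begin{proof}
Since $F^2\setminus\{0\}=E^\times$, unfolding gives, for $\mathrm{Re}(s)>1$,
$$\int_{T_FZ_\A\backslash T_\A}\cE(s)(tg)\,dt=|\det g|^s\int_{\A_E^\times}\varphi(tg)\,|t|_E^s\,d^\times t .$$
The domain on the left is compact, so that integral is a finite sum and commutes with analytic continuation. By Tate's thesis \cite[Ch.\ VII]{Weil}, the integral on the right is $\zeta_E(s)$ times an entire function. This function is a non-zero constant if $g$ is chosen so that $V_g$ is the integral closure of $\cO_X$ in $E$.
\end{proof}

\begin{remark}
Theorems \ref{P1} and \ref{main} and Corollary \ref{RH} below are due to Cornelissen and Lorscheid \cite{CL}. In genus one, they embed $\cV_F$ in a space of dimension $q+2$, diagonalize a Hecke operator there, and split $\cV_F$ into Eisenstein, residual and cuspidal parts by a theorem of Li \cite{Li}. Multiplicity one and Harder's theorem on supports \cite{Harder} enter in the cuspidal part, and a computation for each curve in the Eisenstein part. Lorscheid \cite{LorE} treats general elliptic function fields by the same decomposition, after computing the cusp forms. For higher rank over $\mathbf P^1$, see \cite{AP,AM}.

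Here all this is replaced by Lemma \ref{inj} and a dimension count. From \cite{CL} we keep the argument in genus zero, the idea of applying Hecke operators to the period for $F'$, and the auxiliary extension $w^2+w=x$. No result of \cite{CL} or \cite{LorE} is assumed in the proofs of the two theorems.
\end{remark}

A \emph{modification} of a rank two bundle $V$ at a place $P$ is the inverse image $W\subset V$ of one of the $q^{\deg P}+1$ lines in the fibre $V|_P$. Then $V(-P)$ is a modification of $W$, so the relation is \emph{symmetric} on classes. The Hecke operator at $P$ is $\Phi_Pf(V)=\sum_Wf(W)$.

\begin{lemma}\label{stable}
The operators $\Phi_P$ commute and preserve $\cV_F(E)$. If $p\colon Y\to X$ is the normalization of $X$ in $E$, then every $f\in\cV_F(E)$ satisfies
\begin{equation}\label{period}
\sum_{M\in\Pic Y/p^*\Pic X}f(p_*M)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Adelically, $\Phi_P$ is a finite sum of right translations by elements of $G(F_P)$, which gives the first claim. For the second, take $g$ with $V_g=p_*\cO_Y$. Then $t\mapsto V_{tg}$ is the natural surjection $\A_E^\times\to\Pic Y$ followed by $p_*$.
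\end{proof}

From now on, $F$ has class number one, genus at most one and a rational place $\infty$, and we write $\Phi=\Phi_\infty$. The only line bundles are the $\cO(n)=\cO_X(n\infty)$, so each class has a unique representative $V$ of degree $e\in\{0,1\}$. If $V$ has a non-zero section, saturating it gives an extension
\begin{equation}\label{ext}
0\to\cO(m)\to V\to\cO(e-m)\to0\qquad(m\geq0).
\end{equation}
It is classified by an element of $H^1(\cO(2m-e))$, so it splits if $m>0$. For $n\geq 0$, let $c_n$ be the class of $\cO(n)\oplus\cO$.

\begin{example}\label{split}
Let $P$ have degree $d$. One modification of $\cO(n)\oplus\cO$ at $P$ is $\cO(n)\oplus\cO(-P)$, of class $c_{n+d}$. The other $q^d$ are
$$W_b=\{(v_1,v_2)\mid v_1(P)=b\,v_2(P)\},\qquad b\in\cO(n)|_P.$$
The second projection makes $W_b$ an extension of $\cO$ by $\cO(n-d)$, which splits exactly when $b$ is the value of a global section of $\cO(n)$. This happens for $q^{\,h^0(\cO(n))-h^0(\cO(n-d))}$ values of $b$.
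\end{example}

\section{The projective line}

Suppose first that $X$ has genus zero.

\begin{theorem}\label{P1}
Both $\cV_F(F')$ and $\cV_F$ are zero.
\end{theorem}

\begin{proof}
Here \eqref{ext} always exists and always splits, so the $c_n$ are the only classes. For $E=F'$, the sum \eqref{period} has the single term $f(c_0)$. Example \ref{split} gives $\Phi f(c_0)=(q+1)f(c_1)$ and $\Phi f(c_n)=f(c_{n+1})+qf(c_{n-1})$ for $n\geq1$. Thus, if all forms in the $\Phi$-stable space $\cV_F(F')$ vanish at $c_0,\dots,c_n$, they vanish at $c_{n+1}$ too.
\end{proof}

\section{The elliptic curves}

Let $X$ have genus one. Then $\infty$ is its only rational point. The effective divisors of degree two are the $q+1$ members of $|2\infty|$, so there are exactly $q$ places of degree two. In this section, $P$ always denotes one of them.

For $e=0,1$, let $z_e$ be the class of a non-split extension of $\cO(e)$ by $\cO$; it is unique because $h^1(\cO(-e))=1$. Let $p\colon X'\to X$ be the cover with function field $F'$, and let $t_P$ be the class of $p_*\cO_{X'}(Q)$, where $Q$ is either of the two conjugate points above $P$. Put $\tau(f)=\sum_Pf(t_P)$. Since $p^*\cO(1)$ has degree one over $\F_{q^2}$, the bundles $\cO_{X'}(Q)$ with $Q\in X(\F_{q^2})$ form a system of representatives for $\Pic X'/p^*\Pic X$. So \eqref{period} reads
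\begin{equation}\label{R}
f(c_0)=-2\tau(f)\qquad\text{for all } f\in\cV_F(F').
\end{equation}
Also, $\cE(s)$ is never the zero function, because \eqref{eis} and Riemann--Roch on $X'$ give
\begin{equation}\label{nonzero}
\cE(s)(t_P)=\sum_{n\geq1}(q^{2n}-1)u^{2n}=\frac{(q^2-1)u^2}{(1-u^2)(1-q^2u^2)} .
\end{equation}

The formulas for $\Phi$ in the next lemma describe the quotient graph of Serre \cite[II.2.4]{Serre} and Takahashi \cite{Tak}; see also \cite{LorE}. The formula for $\Phi_Pf(c_0)$ was found in \cite{CL} by reducing matrices. We include a direct proof.

\begin{lemma}\label{graph}
Every class is one of $c_n$, $z_0$, $z_1$, $t_P$. For $f\in\cA$,
\begin{align*}
\Phi f(t_P)&=(q+1)f(z_1), & \Phi f(z_1)&=f(z_0)+\tau(f),\\
\Phi f(z_0)&=f(c_1)+qf(z_1), & \Phi f(c_1)&=f(c_2)+f(c_0)+(q-1)f(z_0),\\
\Phi f(c_0)&=(q+1)f(c_1), & \Phi f(c_n)&=f(c_{n+1})+qf(c_{n-1})\quad(n\geq2),\\
\Phi_Pf(c_0)&=(q+1)f(c_2)+q(q-1)f(t_P), & \Phi_Pf(c_2)&=f(c_4)+q\big(f(c_0)+(q-1)f(z_0)\big).
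\end{align*}
\end{lemma}

\begin{proof}
The formulas at $c_n$ with $n\geq1$ are cases of Example \ref{split}.

By \eqref{ext} and Riemann--Roch, a class other than $c_n,z_0,z_1$ is represented by a bundle of degree zero with $H^0=0$. Call such a class \emph{sectionless}. The class $t_P$ is sectionless, being represented by $p_*\cO_{X'}(Q-\infty)$. The global sections of $p_*\cO_{X'}(Q)$ are the constants, and they generate $p_*\cO_{X'}\cong\cO^2$, which is a modification at $P$. In particular, $t_P$ determines $P$.

By symmetry, $t_P$ occurs among the modifications of $\cO^2$ at $P$. The group $\mathrm{Aut}(\cO^2)=\GL_2(\F_q)$ has two orbits on the set $\mathbf P^1(\F_{q^2})$ of lines in the fibre. The $q+1$ rational lines give $c_2$, which is not sectionless, so the other $q(q-1)$ give $t_P$. This is the formula for $\Phi_Pf(c_0)$.

Let $V$, of degree zero, represent $c_0$, $z_0$ or a sectionless class, so that $h^0(V)=2,1,0$ respectively. Non-zero sections of $V$ vanish nowhere, so exactly $q+1$, $1$, $0$ of its modifications at $\infty$ contain one. These modifications are extensions of $\cO(-1)$ by $\cO$, hence split and of class $c_1$. The others have degree $-1$ and $H^0=0$, so they are not split and have class $z_1$. This gives the rest of the left column.

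By symmetry again, $z_0$ and all sectionless classes occur among the $q+1$ modifications of $z_1$ at $\infty$. But $z_0$ and the $t_P$ are already $q+1$ distinct classes. So each occurs once, and there is no other sectionless class.
\end{proof}

\begin{proposition}\label{dim}
The space $\cV_F(F')$ has dimension at most two, and $\Phi^2=q^2$ on it.
\end{proposition}

\begin{proof}
Let $f\in\cV_F(F')$. Relation \eqref{R} for $\Phi f$ says that $f(c_1)=-2qf(z_1)$. Therefore
\begin{equation}\label{square}
\Phi^2f(z_1)=f(c_1)+qf(z_1)+q(q+1)f(z_1)=q^2f(z_1).
\end{equation}
The subspace
$$N=\{f\in\cV_F(F')\mid f(z_1)=\Phi f(z_1)=0\}$$
has codimension at most two. By \eqref{square}, it is $\Phi$-stable and contains $(\Phi^2-q^2)\cV_F(F')$. So we only have to show that $N=0$.

All forms in $N$ vanish at $z_1$ and $c_1$. If they all vanish at $z_1,c_1,c_3,\dots,c_n$ with $n$ odd, then $0=\Phi^2f(c_n)=f(c_{n+2})$ for $f\in N$. Hence they vanish on all bundles of odd degree. For $f\in N$, the form $\Phi f$ now vanishes in odd degree because it lies in $N$, and in even degree because modification at $\infty$ changes the parity of the degree. So $\Phi f=0$, and the following lemma completes the proof.
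\end{proof}

\begin{lemma}\label{inj}
The operator $\Phi$ is injective on $\cV_F(F')$.
\end{lemma}

\begin{proof}
Let $f$ be in the kernel, and put $\tau=\tau(f)$. From \eqref{R} and the vanishing of $\Phi f$ at $z_1$, $c_1$ and $c_3$ we get in turn
\begin{equation}\label{values}
f(c_0)=-2\tau,\qquad f(z_0)=-\tau,\qquad f(c_2)=(q+1)\tau,\qquad f(c_4)=-q(q+1)\tau .
\end{equation}
Hence $\Phi_Pf(c_2)=-2q(q+1)\tau$. But $\Phi_Pf$ is in the kernel as well, so \eqref{values} applies to it. This gives $\tau(\Phi_Pf)=-2q\tau$, and then
$$4q\tau=\Phi_Pf(c_0)=(q+1)^2\tau+q(q-1)f(t_P).$$
Thus $qf(t_P)=-(q-1)\tau$ for every $P$. Summing over the $q$ places $P$ yields $q\tau=-q(q-1)\tau$, so $\tau=0$. Therefore $f$ vanishes at $c_0$, at $z_0$ and at every $t_P$. Finally, $\Phi f(t_P)=0$ gives $f(z_1)=0$, and $\Phi f(c_n)=0$ gives $f(c_{n+1})=0$ by induction on $n\geq0$.
\end{proof}

The fields considered in this section are three in number, with $q=2,3,4$ (see \cite[\S3]{CL}). This list plays a role only in the following corollary, which is not needed for the theorem.

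\begin{corollary}\label{RH}
For these three fields, all zeros of $\zeta_F$ have real part $1/2$.
\end{corollary}

\begin{proof}
A section of a bundle lies in all $q+1$ modifications at $\infty$ if it vanishes there, and in exactly one otherwise. So \eqref{eis} gives $\Phi\cE(s)=(q^s+q^{1-s})\cE(s)$. If $\zeta_F(s)=0$, then Propositions \ref{hecke} and \ref{dim}, together with \eqref{nonzero}, force $q^s+q^{1-s}=\pm q$. Thus $q^s$ is a root of $\lambda^2\mp q\lambda+q$. The discriminant $q(q-4)$ is not positive, so $|q^s|^2=q$.
\end{proof}

\begin{remark}
As in \cite{CL}, the corollary is obtained without using the coefficients of $L_F$.
\end{remark}

\begin{theorem}\label{main}
Let $s_0$ be any zero of $\zeta_F$. Then $\cV_F$ has dimension one and is spanned by $\cE(s_0)$.
\end{theorem}

\begin{proof}
We know that $0\neq\cE(s_0)\in\cV_F\subseteq\cV_F(F')$ and that $\dim\cV_F(F')\leq2$. It remains to see that the inclusion is strict. Put $s_1=s_0+\pi i/\log q$. By Proposition \ref{hecke}, we have $\cE(s_1)\in\cV_F(F')$, and it suffices to find one $E$ with $\zeta_E(s_1)\neq0$.

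Choose $x\in F$ with polar divisor $2\infty$, and let $E=F(w)$ with $w^2+w=x$. A solution $w$ in $\overline{\F}_qF$ would have a single, simple pole, which is impossible in genus one. So $E/F$ is separable quadratic, with constant field $\F_q$. Let $Y$ be its curve. The direct image of $\cO_Y$ contains $\cO\oplus\cO(-1)w$ with torsion quotient, so $\chi(\cO_Y)\geq-1$, and $Y$ has genus at most two. Hence $L_E/L_F$ is either $1$ or $1+au+qu^2$, where
$$a=\#Y(\F_q)-\#X(\F_q)\leq 1<q,$$
because every rational point of $Y$ lies above $\infty$.

Now $u_0=q^{-s_0}$ is a root of $L_F=1-qu+qu^2$. At $q^{-s_1}=-u_0$, the polynomials $L_F$ and $1+au+qu^2$ therefore take the non-zero values $2qu_0$ and $(q-a)u_0$. So $\zeta_E(s_1)\neq0$.
\end{proof}

\begin{remark}
The proof also shows that $\cE(s_0)$ and $\cE(s_1)$ form a basis of $\cV_F(F')$, a space that was determined in \cite{LorE}, and that two tori suffice: $\cV_F=\cV_F(F')\cap\cV_F(E)$. The double zero of $L_F$ for $q=4$ needs no separate treatment, since Proposition \ref{dim} applies to arbitrary functions and not only to eigenforms.
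\end{remark}

\end{document}
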